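\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rmax}[1]{\mathrm{r}^{#1}_{\max}}
\newcommand{\Span}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Real ternary quintics]{Every real ternary quintic is a sum\\ of ten real fifth powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Paris proved that ten fifth powers suffice to express any ternary quintic over an algebraically closed field of characteristic zero. We show that ten suffice over the real numbers too, where the known bound was fourteen. Hence the maximum real Waring rank of ternary quintics is exactly ten. In arbitrary degree $d$ we bound by $\lfloor (d^2+4d)/4\rfloor$ the rank of every ternary form over the reals, over the $p$-adic numbers, and over any large field of characteristic zero. The leading term is optimal.
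\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Waring problem for \emph{all} ternary forms of a given degree, over fields that need not be algebraically closed. The rank $\rk f$ of a form of degree $d$ over a field $\K$ of characteristic zero is the least number of terms in an expression $f=\sum c_iv_i^d$, where $c_i\in\K$ and the $v_i$ are linear forms over $\K$. Let $\rmax{\K}(3,d)$ be the maximum rank of ternary forms of degree $d$.

For algebraically closed $\K$, De Paris \cite{D1} proved that $\rmax{\K}(3,5)\le 10$, and Buczy\'nski and Teitler \cite{BuT} showed that $xyz^3+y^4z$ has rank ten. For every $d\ge2$, the results of \cite{BuT,D2,D3} give
\[
\left\lfloor\frac{d^2+2d+5}4\right\rfloor\le\rmax{\K}(3,d)\le\left\lfloor\frac{d^2+6d+1}4\right\rfloor .
\]
Over the reals, the best upper bound we know of for $d\ge5$ is twice the generic complex rank \cite{BlT}. It grows like $d^2/3$, and for quintics it is $14$. Bernardi, Blekherman and Ottaviani \cite{BBO} obtained $13$ for general real quintics. We prove that
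\begin{equation}\label{Ten}
\rmax{\R}(3,5)=10 .
\end{equation}
On the way we show that, for every $d\ge1$,
\begin{equation}\label{All}
\left\lfloor\frac{d^2+2d+1}4\right\rfloor\le\rmax{\K}(3,d)\le\left\lfloor\frac{d^2+4d}4\right\rfloor
\end{equation}
whenever $\K$ is large in the sense of Pop \cite{P}, for instance $\R$ or $\mathbb{Q}_p$. (The lower bound is the rank of a monomial \cite{CCG}.) We also find that every linear functional on real polynomials of degree at most $d$ in two variables is a linear combination of $\lfloor(d+2)^2/4\rfloor$ evaluations at points of $\R^2$, and that this number is optimal for each $d$. In the language of \cite{DS}, it is the signed Carath\'eodory number of that space of polynomials. We do not determine $\rmax{\R}(3,d)$ exactly for $d=4$ or $d\ge6$, and for quintics over an arbitrary large field we are left with ten or eleven.

Let us describe the method. In \cite{D1,D2} a ternary form is split into binary forms, and each of them is decomposed by taking the roots of a polynomial. Over $\R$ these roots may fail to be real. We keep the idea of placing the summands along lines, but we choose their positions for a degenerate limit of $f$ and then move them by the implicit function theorem, which does not leave the field. Rank is not semicontinuous, so there is an obstruction to doing this. It is a form of lower degree, and we remove it by a further degeneration. The procedure is close in spirit to the differential Horace method of \cite{AH}. As in \cite{BBS,J,BD}, the induction uses decompositions that avoid a prescribed curve.

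For quintics, \eqref{All} gives eleven. To save one more summand we degenerate at a real inflection of the curve $f=0$, possibly on a singular branch. A classical parity argument provides one, unless the curve contains a real line.

Section~\ref{Def} contains the deformation argument and the results for arbitrary degree. Section~\ref{Special} treats the special quintics that arise, and \eqref{Ten} is Proposition~\ref{Bound}.

\section{Standing Notation}

Let $\K$ have characteristic zero. Set $S_\bullet=\K[x,y,z]$ and $S^\bullet=\K[\alpha,\beta,\gamma]$, with $S_e=0$ for $e<0$. An element $g\in S^\bullet$ acts on $S_\bullet$ as the operator $\partial_g=g(\partial/\partial x,\partial/\partial y,\partial/\partial z)$. For $v=ax+by+cz$ we write $g(v)=g(a,b,c)$, so that
\[
\partial_gv^d=\frac{d!}{(d-k)!}\,g(v)\,v^{d-k},\qquad g\in S^k,\ k\le d .
\]
Thus forms in $S^\bullet$ define curves in the plane $\Ps S_1$. By a \emph{power} we mean a scalar multiple, possibly zero, of some $v^d$. A \emph{binary form} is a form in two independent linear forms; these span a line in $\Ps S_1$. We put
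\[
N(e):=\left\lfloor\frac{(e+2)^2}4\right\rfloor,\qquad e\ge-2 .
\]
Then $N(-2)=N(-1)=0$, $N(1)=2$, and $N(e)=e+1+N(e-2)$ for $e\ge0$.

A \emph{decomposition} of $f\in S_d$ of \emph{length} $r$ is an expression $f=\sum_{i=1}^rc_iv_i^d$ with nonzero $c_i$ and distinct points $\Span{v_i}\in\Ps S_1$. These points form its \emph{support} $Z$. Let $T_Z\subseteq S_d$ be the image of the differential of the map $(c_i,v_i)_i\mapsto\sum c_iv_i^d$ at the given decomposition. As in Terracini's lemma, the orthogonal space $T_Z^\perp\subseteq S^d$ consists of the forms that are singular on $Z$, that is, vanish on $Z$ together with their first derivatives.

\begin{defn}
Let $-2\le e\le d$. A decomposition of $f\in S_d$, of length $r$ and support $Z$, has \emph{residual degree} $e$ if some nonzero $g\in S^{d-e}$ divides all forms in $S^d$ that are singular on $Z$. Equivalently, $S_d\cap\Ker\partial_g\subseteq T_Z$. In this case we say that the decomposition has \emph{cost} $r+N(e)$. We do not require $e$ to be minimal.
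\end{defn}

If $T_Z=S_d$, we can take $e<0$, and the cost is the length.

\begin{rem}\label{Line}
If the support of a decomposition in degree $d$ contains $\max\{d,1\}$ points of a line $l=0$, then it has residual degree $d-2$, with $g=l^2$. For $d\ge2$ this follows by applying B\'ezout's theorem twice. For $d\le1$ we have $T_Z=S_d$.
\end{rem}

The field $\K$ is \emph{large} if every finite system of polynomial equations over $\K$ that has a solution in $\K((s))$ has one in $\K$. Algebraically closed, real closed and $p$-adic fields are large (see \cite{P}). Let $\F:=\bigcup_n\K((s^{1/n}))$. The rank of a form with coefficients in $\K((s))$ will always be taken over $\F$. When $\K$ is large, a form in $S_d$ has the same rank over $\K$ and over $\F$.

We say that $f$ \emph{degenerates to} $f_0\in S_d$, and write $f\rightsquigarrow f_0$, if an invertible linear substitution and a nonzero scalar factor, both over $\K((s))$, turn $f$ into $f_0+O(s)$. This relation is transitive: replace $s$ by a high power of $s$ in the first of two degenerations. To use the \emph{weights} $(a,b,c)$ means to substitute $(s^ax,s^by,s^cz)$ for $(x,y,z)$. In this way $f$ degenerates to its part of lowest weight.

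\section{Ancillary Lemmas on Deformations}\label{Def}

We begin with a version of the known fact that binary forms of degree $d$ have rank at most $d$ over $\K$ (see \cite{R}).

\begin{lemma}\label{Binary}
A binary form $B$ of degree $d$ that is not a power has a decomposition of length exactly $d$, supported on its line and avoiding any given finite set.
\end{lemma}
\begin{proof}
We work in two variables, at first over $\overline\K$. The linear system $\Ps H$ of forms of degree $d$ that annihilate $B$ has dimension $d-1$ and no base points. The forms of degree $d-1$ that annihilate $B$ make a vector space of dimension $d-2$, so their multiples fill a subset of $\Ps H$ of dimension at most $d-2$. By Bertini's theorem there is therefore a dense open set $V\subseteq\Ps H$ whose members have distinct roots outside the given set, and no factor of degree $d-1$ that annihilates $B$.

If $\partial_{l_1\cdots l_{d-1}}B\ne0$ for linear forms $l_i$, there is a unique $\Span{l_d}$ with $l_1\cdots l_d\in H$. This gives a rational map $(\Ps^1)^{d-1}\dashrightarrow\Ps H$, defined over $\K$, whose image contains $V$. Since $\K$ is infinite, some $\K$-point is sent into $V$. By the apolarity lemma \cite[Lemma~1.31]{IK}, $B$ is a combination of the $d$-th powers of the roots of $l_1,\ldots,l_d$. No coefficient vanishes, by the definition of $V$.
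\end{proof}

The next lemma is our main tool. We allow a nonlinear equation because the induction produces one.

\begin{lemma}\label{Lift}
Let $D\ge d\ge0$ and $0\ne h\in S^{D-d}$. Suppose that $f\in S_d$ has a decomposition of length $r$ and residual degree $e$, whose support avoids the curve $h=0$. Let $\Phi(s,w)=\sum_{k\ge0}s^k\Phi_k(w)$, where the $\Phi_k:S_D\to S_d$ are polynomial maps and
\[
\Phi_0(w)=\partial_hw-f .
\]
Then, for some $n\ge1$, the equation $\Phi(s,w)=0$ has a solution $w\in S_D[[s^{1/n}]]$ with $\rk w\le r+N(e)$.
\end{lemma}
\begin{proof}
We use induction on $e$. Let $Z=\{\Span{v_1},\ldots,\Span{v_r}\}$ be the support, and let $0\ne g\in S^{d-e}$ be such that $U:=S_d\cap\Ker\partial_g\subseteq T_Z$.

\emph{Reduction to an equation in $S_e$.} Since $h(v_i)\ne0$, we have $f=\partial_h\sum c_iv_i^D$ with all $c_i\ne0$. For $\xi=(a_i,b_i)_i\in(\K\oplus S_1)^r$ put
\[
\sigma(\xi):=\sum(c_i+a_i)(v_i+b_i)^D .
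\]
The differential of $\partial_h\sigma$ at $0$ has image $T_Z$. From now on we restrict $\xi$ to a subspace that this differential maps isomorphically onto $U$. Fix a projection $\pi:S_d\to U$. With $u$ ranging in $S_D$, consider the formal power series
\[
\Theta(s,\xi,u):=\Phi\bigl(s,\sigma(\xi)+u\bigr),
\]
which has no constant term. By the formal implicit function theorem, the equation $\pi\Theta=0$ has a solution $\xi=\xi(s,u)$ without constant term. Set
\[
\Psi(s,u):=\partial_g\Theta\bigl(s,\xi(s,u),u\bigr).
\]
This is a formal power series with values in $S_e$. Since $\partial_g$ kills $U$, we have
\begin{equation}\label{Psi}
\Psi(0,u)=\partial_{gh}u+(\text{terms of degree at least two in }u).
\end{equation}
The map $(\pi,\partial_g)$ is injective on $S_d$. So it suffices to find $u\in S_D[[s^{1/n}]]$, without constant term, such that $\Psi(s,u)=0$ and $\rk u\le N(e)$: then $w=\sigma(\xi(s,u))+u$ is as required. If $\Psi(s,0)=0$ we take $u=0$. This covers the case $e<0$.

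\emph{Rescaling.} Otherwise $e\ge0$ and $\Psi(s,0)=-s^k(f'+O(s))$, with $k\ge1$ and $0\ne f'\in S_e$. Choose coordinates in which the coefficient $c$ of $x^e$ in $f'$ is nonzero. Put $m:=2D+2$ and $s=t^m$, and let $\rho$ be the substitution $(x,y,z)\mapsto(x,ty,tz)$. For a suitable $j\ge0$ we have
\[
t^j\,(gh)(\alpha,\beta/t,\gamma/t)=h'+O(t),\qquad 0\ne h'\in S^{D-e},
\]
and hence $t^j\rho\,\partial_{gh}\,\rho^{-1}=\partial_{h'}+O(t)$. Define
\[
\Phi'(t,w):=t^{-mk}\,\rho\,\Psi\bigl(t^m,\;t^{mk+j}\rho^{-1}w\bigr).
\]
Consider the part of $\Psi$ of degree $a$ in $s$ and degree $b$ in $u$. Its contribution to $\Phi'$ has order in $t$ at least $ma+(b-1)mk-bD$. For $b\ge2$ this is at least $ma+b$. For $b=1$ and $a\ge1$ it equals $ma-D>0$. By \eqref{Psi}, the part with $(a,b)=(0,1)$ contributes $\partial_{h'}w+O(t)$. The parts with $b=0$ together contribute $-cx^e+O(t)$. Therefore $\Phi'$ is a power series in $t$ whose coefficients are polynomial in $w$, and
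\[
\Phi'(0,w)=\partial_{h'}w-cx^e .
\]

Take a line through $\Span{x}$ that is not contained in the curve $h'=0$. On it choose $e+1$ points, different from $\Span x$ and outside that curve. The $e$-th powers of any $e+1$ points of the line are a basis of its binary forms of degree $e$. So the chosen points support a decomposition of $cx^e$, which has residual degree $e-2$ by Remark~\ref{Line}. By induction, $\Phi'(t,w')=0$ for a power series $w'$ in a root of $t$, with
\[
\rk w'\le e+1+N(e-2)=N(e).
\]
The form $u:=t^{mk+j}\rho^{-1}w'$ has the same rank. It has no constant term, because $mk>D$, and it satisfies $\Psi(s,u)=0$.
\end{proof}

\begin{prop}\label{Cost}
Suppose that $f_0\in S_d$ has a decomposition of cost $c$. Then every form $f_s=f_0+O(s)$ in $S_d[[s]]$ has rank at most $c$. In particular, if $\K$ is large and $f\rightsquigarrow f_0$, then $f$ has rank at most $c$ over $\K$.
\end{prop}
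\begin{proof}
Apply Lemma~\ref{Lift} with $h=1$ and $\Phi(s,w)=w-f_s$.
\end{proof}

We can now prove the results for arbitrary degree. The first one says that the cactus rank bound $N(d)$ of Bernardi and Ranestad \cite{BR} can be realized by distinct $\K$-points.

\begin{prop}\label{Open}
Let $\K$ be large and let $h\in S^\bullet$ be a nonzero form. Every $f\in S_d$ has a decomposition of length at most $N(d)$ whose support avoids the curve $h=0$. For $h=\gamma$ this bound is optimal.
\end{prop}
\begin{proof}
Apply Lemma~\ref{Lift} to $\Phi(s,w)=\partial_hw-sf$ and to the empty decomposition of $0$, which has residual degree $d$. We find that the equation $f=\partial_h\sum_{i=1}^{N(d)}c_iv_i^D$ can be solved over $\F$, hence over $\K$. The terms with $h(v_i)=0$ disappear on differentiating.

Now let $f=x^ay^b$ with $a=\lfloor d/2\rfloor$ and $b=d-a$, and let $Z$ be the support of a decomposition lying in the affine plane $\gamma=1$. Let $P(\alpha,\beta)$ be a nonzero polynomial of degree at most $a$ in $\alpha$ and at most $b$ in $\beta$. If $P$ vanished on $Z$, its homogenization would annihilate $f$. Then so would its part of top degree, which is impossible. Hence $Z$ has at least $(a+1)(b+1)=N(d)$ points.
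\end{proof}

The space $S_d$ is dual to the space of polynomials of degree at most $d$ on the plane $\gamma=1$. So the case $\K=\R$, $h=\gamma$ is the assertion on point evaluations made in the introduction.

\begin{prop}\label{General}
If $\K$ is large and $d\ge1$, then $N(d-1)\le\rmax{\K}(3,d)\le N(d)-1$; that is, \eqref{All} holds.
\end{prop}
\begin{proof}
Let $a+b=d-1$ with $|a-b|\le1$. Applying $\partial_\gamma$ to a decomposition of $x^ay^bz$ gives a decomposition of $x^ay^b$ that avoids $\gamma=0$. The lower bound follows from the previous proof.

For the upper bound we can assume that $f$ is not a power. A general line then meets the curve $f=0$ in at least two points over $\overline\K$. So, in suitable coordinates, $B:=f(x,y,0)$ is not a power. We have $f\rightsquigarrow B$. By Lemma~\ref{Binary} and Remark~\ref{Line}, $B$ has a decomposition of cost $d+N(d-2)=N(d)-1$, and Proposition~\ref{Cost} applies.
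\end{proof}

\section{On Special Real Quintics}\label{Special}

From now on $\K=\R$ and $d=5$. We call a quintic \emph{good} if it degenerates to a form that has a decomposition of cost at most ten. Good quintics have rank at most ten by Proposition~\ref{Cost}, and a quintic that degenerates to a good one is good.

\begin{rem}\label{Roots}
By a theorem of Blekherman and Sinn \cite[Theorem~2.2]{BS}, a real binary form of degree $d\ge3$ that is not a power has rank $d$ if and only if all its roots are real. Multiple roots are allowed. In particular, a binary quintic with a nonreal root has rank two, three or four. Note also that a sum of two binary quintics has rank at most ten.
\end{rem}

\begin{lemma}\label{Few}
The monomial $xy^2z^2$ has a decomposition of cost nine. For $ab\ne0$, the following quintics are good:
\[
xyz^3,\qquad ax^2z^3+by^4z,\qquad ax^3z^2+by^4z,\qquad axz^4+by^3z^2 .
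\]
\end{lemma}
\begin{proof}
With $(c_{-1},c_0,c_1)=(1,-2,1)$ we have $120\,xy^2z^2=\sum_{i,j}c_ic_j(x+iy+jz)^5$. A quintic singular at these nine points contains six lines, so it is zero.

Up to a change of coordinates, the first three forms in the list are $B_1+B_2$, where $(B_1,B_2)$ is
\[
(ax^2z^3,\,-ay^2z^3),\qquad(ax^2z^3,\,by^4z),\qquad(ax^3z^2,\,by^4z),
\]
respectively. In each case $B_1+az^5$ and $B_2-az^5$ have nonreal roots, so they have decompositions of length at most four on their lines. Since $B_1$ and $B_2$ have rank five, both decompositions have length exactly four and avoid $\Span z$.

For the last form, Lemma~\ref{Binary} gives a decomposition of $\partial_\beta^2(by^3z^2)=6byz^2$ of length three that avoids $\Span z$. Integrating it, we get $by^3z^2=\sum_{i=1}^3c_iv_i^5+z^4\ell$ with $\ell\in\Span{y,z}$. The same lemma gives a decomposition of $z^4(ax+\ell)$ of length five that avoids $\Span z$.

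In all four cases we have eight points on two lines $l_1=0$, $l_2=0$, away from their intersection, with at least four on the first line and at least three on the second. A quintic singular at these points is $l_1l_2P$, where the cubic $P$ vanishes at all of them. Then $l_1$ divides $P$, and $l_2$ divides $P/l_1$. So the residual degree is one, and the cost is $8+N(1)=10$.
\end{proof}

\begin{rem}\label{Conic}
Let $Z$ consist of six points of a smooth conic $g=0$, and of $r\ge2$ points of a line that contains none of the six. A quintic singular on $Z$ is $gP$, where the cubic $P$ vanishes at the points of $Z$ on the conic and is singular at the others. If seven points of $Z$ lie on the conic, then $g$ divides $P$. Otherwise the cubic contains the line, and again $g$ divides $P$. So the quintic is $g^2l$ with $l$ linear. If $r\ge3$, some point of $Z$ is off the conic, which forces $l=0$. Thus a decomposition supported on $Z$ has cost $10$, $9$, $10$ for $r=2,3,4$, respectively.
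\end{rem}

\begin{lemma}\label{Even}
Every quintic $f=B(x,z)+c\,xy^2z^2+y^4\ell(x,z)$ with $c\ne0$ is good.
\end{lemma}
\begin{proof}
If $\ell=0$ then $f\rightsquigarrow xy^2z^2$. Otherwise we scale $f$ so that $c=30$, and write $\ell=5(\kappa_2x+\kappa_1z)$. Given $\kappa_0\in\R$ and distinct $\tau_1,\tau_2,\tau_3\in\R$ with sum zero, set
\[
v_i:=x+\tau_iz,\qquad\omega_i:=\prod_{j\ne i}(\tau_i-\tau_j)^{-1},\qquad u_i:=\kappa_0+\kappa_1\tau_i+\kappa_2\tau_i^2 .
\]
The sums $\sum_i\omega_i\tau_i^k$ equal $0,0,1,0$ for $k=0,1,2,3$. Hence $\sum\omega_iv_i^3=3xz^2$ and $\sum\omega_iu_iv_i=\kappa_2x+\kappa_1z$. When all $u_i$ are positive, it follows that
\begin{equation}\label{Six}
f=\sum_{i=1}^3\frac{\omega_i}{2u_i}\Bigl((v_i+\sqrt{u_i}\,y)^5+(v_i-\sqrt{u_i}\,y)^5\Bigr)+R,
\qquad R:=B-\sum_{i=1}^3\frac{\omega_i}{u_i}v_i^5 .
\end{equation}
The six points in \eqref{Six} lie on the conic $\beta^2=\kappa_0\alpha^2+\kappa_1\alpha\gamma+\kappa_2\gamma^2$, which is singular for at most one value of $\kappa_0$. They lie off the line $\beta=0$, which carries the binary form $R$. By Remarks~\ref{Roots} and~\ref{Conic}, it suffices to arrange that the conic is smooth and that $R$ has a nonreal root.

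Suppose for a moment that $\kappa_0$ is such that $u_1=0$. Then the value of $B-\sum_{i=2,3}\omega_iu_i^{-1}v_i^5$ at $(x,z)=(-\tau_1,1)$ is
\[
\delta:=B(-\tau_1,1)-\frac1{\tau_2-\tau_3}\left(\frac{(\tau_2-\tau_1)^3}{\kappa_1-\kappa_2\tau_3}-\frac{(\tau_3-\tau_1)^3}{\kappa_1-\kappa_2\tau_2}\right).
\]
This is a nonzero rational function on the plane $\tau_1+\tau_2+\tau_3=0$. Indeed, it has a pole if $\kappa_2\ne0$, while for $\kappa_2=0$ it equals $B(-\tau_1,1)-\bigl(27\tau_1^2+(\tau_2-\tau_3)^2\bigr)/(4\kappa_1)$. So for a general triple the $u_i$ are distinct, and $\delta\ne0$ for every ordering of the triple. We order it so that $u_1$ is the least.

Now let $\kappa_0$ vary so that $u_1$ tends to $0$ from above. Then $u_2$ and $u_3$ have positive limits, and the polynomial $R(-\tau_1+u_1^{1/5}X,\,1)$ tends to $\delta-\omega_1X^5$. Hence $R$ has nonreal roots for all small $u_1>0$.
\end{proof}

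In the next two lemmas we write a ternary cubic as
\begin{equation}\label{Cubic}
C=a_0x^3+3a_1x^2y+3a_2xy^2+a_3y^3+z(b_0x^2+b_1xy+b_2y^2)+z^2(\cdots).
\end{equation}
For the weights $(0,1,2)$, the monomials of $y^4z+z^2C$ of weight less than eight are as follows:
\[
\begin{array}{c|c|c|c|c}
\text{weight}&4&5&6&7\\ \hline
\text{monomials}&x^3z^2&x^2yz^2&y^4z,\ xy^2z^2,\ x^2z^3&y^3z^2,\ xyz^3
\end{array}
\]
We shall also use that a real binary cubic that is not a power has a simple real root.

\begin{lemma}\label{Factor}
A quintic with a real linear factor has rank at most ten.
\end{lemma}
\begin{proof}
Write $f=zG(x,y)+z^2C$.

Suppose first that $G$ is not a power. We have $f\rightsquigarrow zG$. If $G$ has a real root, of multiplicity $k\le3$, then $zG\rightsquigarrow x^ky^{4-k}z$, which is good by Lemma~\ref{Few}. Otherwise $G$ is a product of two definite quadratic forms. Diagonalizing them simultaneously, we get $G=ax^4+cx^2y^2+by^4$ with $c\ne0$. Then $zG$ is good by Lemma~\ref{Even}, with $x$ and $z$ exchanged.

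Suppose next that $G$ is a nonzero power, say $G=y^4$. If $a_0\ne0$, the weights $(0,1,4)$ give $f\rightsquigarrow a_0x^3z^2+y^4z$. If $a_0=0\ne a_1$, the weights $(0,1,2)$ give $f\rightsquigarrow x^2yz^2$. Both limits are good. If $a_0=a_1=0$, the latter weights give
\[
f\rightsquigarrow b_0x^2z^3+3a_2xy^2z^2+y^4z,
\]
which is good by Lemma~\ref{Even} or Lemma~\ref{Few}, unless $a_2=b_0=0$. In that case
\begin{equation}\label{Last}
f=xz^3(b_1y+cz)+H(y,z).
\end{equation}
Such a form degenerates to $xyz^3$ if $b_1\ne0$, and is a sum of two binary forms if $b_1=0$.

Finally, let $G=0$. If $C(x,y,0)$ is not a power, it has a simple real root, and $f\rightsquigarrow z^2C(x,y,0)\rightsquigarrow xy^2z^2$. Otherwise we can assume $a_0=a_1=a_2=0$. If $b_0=0$, then $f$ is as in \eqref{Last}. If $b_0\ne0$, completing the square in $x$ gives $f=b_0w^2z^3+H(y,z)$ with $w\in S_1$, which is a sum of two binary forms.
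\end{proof}

\begin{lemma}\label{Hyperflex}
If $f=x^5+zG(x,y)+z^2C$ and $y^4$ occurs in $G$, then $\rk f\le10$.
\end{lemma}
\begin{proof}
If $\partial_\beta G$ is not a power, then $G(1,y)$ has a nondegenerate real critical point. Let $5\nu$ be its value there. Then $G-5\nu x^4$ has a real root of multiplicity exactly two. Hence $f-(x+\nu z)^5\rightsquigarrow x^2y^2z$, and $\rk f\le1+9$.

Otherwise $G=b(y+cx)^4+5\nu x^4$ with $b\ne0$. Taking $x+\nu z$, $y+cx$, $bz$ as new coordinates, we can assume that
\[
f=x^5+y^4z+z^2C,
\]
with $C$ as in \eqref{Cubic}. For real $\lambda$ and $\mu\ne0$, consider the smooth conic given by
\[
g:=\alpha\beta+\lambda\alpha\gamma+\mu\gamma^2 .
\]

\smallskip
\emph{Claim. Let $f_s=s^{-n}x^5+y^4z+sf_1+O(s^2)$ with $n\ge1$, and put $\ell:=\partial_g^2f_1\in S_1$. If $g(\ell)\ne0$, then $\rk f_s\le10$.}

\smallskip
Parameterize the conic by $v(\tau):=x+\tau(z-\lambda y)-\mu\tau^2y$, and write $v(\tau)^5=\sum_{k=0}^{10}e_k\tau^k$. All $e_k$ lie in $\Ker\partial_g$, and
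\[
e_0=x^5,\qquad e_9=5\mu^4y^4(z-\lambda y),\qquad e_{10}=-\mu^5y^5 .
\]
So $y^4z=ae_9+be_{10}$ with $a\ne0$. By Lemma~\ref{Binary} we can write
\[
8aXY^7+bY^8=\sum_{i=1}^8c_i\tau_i^2(X+\tau_iY)^8,
\]
with distinct nonzero $\tau_i$ and nonzero $c_i$. Then
\[
f_0:=\sum_{i=1}^8c_iv(\tau_i)^5=y^4z+\theta_0e_0+\theta_1e_1
\]
for some $\theta_0,\theta_1\in\R$. It follows that
\[
f'_s:=f_s-(s^{-n}-\theta_0)\,v(-\theta_1s^n)^5=f_0+sf'_1+O(s^2),\qquad\text{with }\partial_g^2f'_1=\ell .
\]
It remains to show that $\rk f'_s\le9$. Let $Z$ be the set of the eight points $\Span{v(\tau_i)}$. By B\'ezout's theorem, every quintic singular on $Z$ is divisible by $g^2$. Hence $S_5\cap\Ker\partial_g^2\subseteq T_Z$ and, because $g(\ell)\ne0$, also $T_Z+\ell^4S_1=S_5$. Let $\sigma(\xi)$ be the sum that defines $f_0$, with its coefficients and linear forms displaced by $\xi\in(\R\oplus S_1)^8$. Put $c:=1/(120\,g(\ell)^2)$ and consider the equation
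\[
\frac{\sigma(s\xi)-f_0}s+cw^5=\frac{f'_s-f_0}s
\]
in the unknowns $\xi$ and $w\in S_1$. At $s=0$ it reads $d\sigma_0(\xi)+cw^5=f'_1$. This has a solution with $w=\ell$, since $\partial_g^2(f'_1-c\ell^5)=0$. At that solution the differential has image $T_Z+\ell^4S_1=S_5$. By Hensel's lemma the equation has a solution over $\R[[s]]$. So $f'_s=\sigma(s\xi)+scw^5$, and the claim is proved.

\smallskip
We now distinguish four cases. Note that
\[
g^2=\alpha^2\beta^2+2\lambda\alpha^2\beta\gamma+(\lambda^2\alpha^2+2\mu\alpha\beta)\gamma^2+2\lambda\mu\alpha\gamma^3+\mu^2\gamma^4 .
\]

\emph{Case 1: $a_1\ne0$ or $a_0a_2\ne0$.} Use the weights $(0,0,1)$ and divide by $s$. We get $f_s$ as in the claim, with $n=1$ and $f_1=z^2C(x,y,0)$. Here
\begin{gather*}
\ell/12=(\lambda^2a_0+2\mu a_1)x+(\lambda^2a_1+2\mu a_2)y+2\lambda a_1z,\\
g(\ell/12)=3a_0a_1\lambda^4+(2a_0a_2+10a_1^2)\lambda^2\mu+4a_1a_2\mu^2 .
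\end{gather*}
The last expression is a nonzero polynomial in $\lambda,\mu$, so the claim applies for general $\lambda,\mu$.

\emph{Case 2: $a_0=a_1=0$ and $a_2\ne0$.} Use the weights $(0,1,2)$ and divide by $s^6$. We get
\[
f_s=s^{-6}x^5+f_0+O(s),\qquad f_0=b_0x^2z^3+3a_2xy^2z^2+y^4z .
\]
Apply \eqref{Six} to $(10/a_2)f_0$, with $(\tau_1,\tau_2,\tau_3)=(-1,0,1)$ and $\kappa_0$ large. Here $\kappa_2=0\ne\kappa_1$, and
\[
\partial_\gamma^2R=\frac{60b_0}{a_2}\,x^2z-\frac{10(x-z)^3}{\kappa_0-\kappa_1}-\frac{10(x+z)^3}{\kappa_0+\kappa_1}.
\]
This cubic is not a power: it is close to a nonzero multiple of $x^2z$ if $b_0\ne0$, and it has rank two if $b_0=0$. By Lemma~\ref{Binary} it has a decomposition of length three that avoids $\Span x$. Integrating it and using Remark~\ref{Conic}, we find $\theta_0,\theta_1\in\R$ such that $f_0+\theta_0x^5+5\theta_1x^4z$ has a decomposition of cost nine. Since
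\[
f_s-(s^{-6}-\theta_0)(x-\theta_1s^6z)^5=f_0+\theta_0x^5+5\theta_1x^4z+O(s),
\]
Proposition~\ref{Cost} gives $\rk f\le1+9$.

\emph{Case 3: $a_1=a_2=0$ and $(a_0,b_0)\ne(0,0)$.} If $a_0=0$, we subtract $x^5$ from $f$. If $a_0\ne0$, we subtract instead
\[
\frac{\tau_2(x+\tau_1z)^5-\tau_1(x+\tau_2z)^5}{\tau_2-\tau_1}
=x^5+a_0x^3z^2+a_0(\tau_1+\tau_2)x^2z^3+z^4(\cdots),
\]
where the distinct real numbers $\tau_1,\tau_2$ satisfy $-10\tau_1\tau_2=a_0$ and $a_0(\tau_1+\tau_2)\ne b_0$. In both situations what remains is $y^4z+a_3y^3z^2+z^3Q$, where $x^2$ has a nonzero coefficient $b$ in $Q$. Completing the square, we write it as
\[
bw^2z^3+H(y,z)=bz^3(w^2+\kappa z^2)+(H-b\kappa z^5),
\]
where $H/z$ is a quartic, monic in $y$. For large $\kappa>0$ both binary forms on the right have nonreal roots. Hence $\rk f\le2+4+4$.

\emph{Case 4: $a_0=a_1=a_2=b_0=0$.} If $b_1=0$, then $f$ is the sum of a form in $x,z$ and a form in $y,z$. If $b_1\ne0$, use the weights $(0,1,2)$ and divide by $s^6$. We get $f_s$ as in the claim, with $n=6$ and $f_1=b_1xyz^3+a_3y^3z^2$. Then $\ell=12\mu b_1(z+\lambda y)$ and $g(\ell)=144\mu^3b_1^2\ne0$, so the claim applies.
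\end{proof}

\section{Decomposition into Ten Real Fifth Powers}

\begin{prop}\label{Bound}
Every real ternary quintic is a sum of at most ten fifth powers of real linear forms, and $\rmax{\R}(3,5)=10$.
\end{prop}
\begin{proof}
The real form $xyz^3+y^4z$ has rank ten over $\mathbb{C}$ by \cite{BuT}, and every real number is a fifth power. So we only have to show that $\rk f\le10$ for every $f\in S_5$.

By Lemma~\ref{Factor} we can assume that $f$ has no real linear factor. Then it has an irreducible real factor of degree $n\in\{3,5\}$. Since $n$ is odd, this factor is irreducible over $\mathbb{C}$. Let $X$ be the normalization of the curve that it defines in the plane with coordinates $x,y,z$. At a point $P\in X(\mathbb{C})$, nonzero linear forms vanish with three possible orders $0<p<q\le n$. The Pl\"ucker formula (see \cite[Chapter~I, Exercises~C]{ACGH}) gives
\[
\sum_{P\in X(\mathbb{C})}(p+q-3)=3\bigl(n+2\operatorname{genus}(X)-2\bigr),
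\]
which is odd. Conjugate points contribute equally, so there is a real point $P$ with $p+q$ even. Thus
\[
(p,q)\in\{(1,3),\,(2,4),\,(1,5),\,(3,5)\}.
\]

Choose a real local parameter $\tau$ at $P$, and real coordinates such that
\[
x/y=\tau^p+\cdots,\qquad z/y=\tau^q+\cdots .
\]
Let $f_0$ be the part of $f$ of lowest weight for the weights $(p,0,q)$. Then $f\rightsquigarrow f_0$ and $f_0(\tau^p,1,\tau^q)=0$. Since $z$ does not divide $f$, some monomial $x^iy^{5-i}$ occurs in $f$, so the weight of $f_0$ is at most $5p$. The least such $i$ is the intersection multiplicity of $f=0$ and $z=0$ at $[0,1,0]$, so it is at least $q$.

Let $(p,q)=(1,3)$. Then $f_0$ is divisible by $x^3-y^2z$, and up to a scalar the quotient is $y^2$, $xy$ or $x^2$. In the first case $f_0$ is the last form in Lemma~\ref{Few}, with the variables permuted. In the other two it degenerates to $xy^3z$ or to $x^2y^2z$. So $f$ is good.

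Let $(p,q)=(2,4)$. Then $f_0$ is divisible by $x^2-yz$, with a quotient of weight at most six. The quotient is not a scalar multiple of $y^3$ or $xy^2$, because $i\ge4$. Therefore $f_0$ is $xQ$ or $yQ$, where
\[
Q=ax^4+bx^2yz+cy^2z^2\ne0,\qquad a+b+c=0 .
\]
The form $xQ$ degenerates to $xy^2z^2$ if $c\ne0$, and to $x^3yz$ if $c=0$. After a permutation of the variables, $yQ$ becomes $cx^2z^3+bxy^2z^2+ay^4z$. This is good by Lemma~\ref{Even} if $b\ne0$, and by Lemma~\ref{Few} if $b=0$.

Let $(p,q)=(1,5)$. After scaling $f$ we have $f_0=x^5-y^4z$, and Lemma~\ref{Hyperflex} applies.

Let $(p,q)=(3,5)$. After scaling $f$ we have $f_0=x^5-y^2z^3$. All monomials of $f$ have weight at least $15$, so
\[
f=(x+\nu z)^5+x^2z^2(ax+by)+z^3Q,
\]
where $y^2$ has coefficient $-1$ in the quadratic form $Q$. If $b\ne0$, then $f-(x+\nu z)^5\rightsquigarrow x^2yz^2$, and $\rk f\le1+9$. If $b=0$, completing the square in $y$ gives $f=B(x,z)-w^2z^3$ with $w\in S_1$, which is a sum of two binary forms.
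\end{proof}

\begin{rem}
Proposition~\ref{Bound} is a first-order statement, so by Tarski's principle it holds over every real closed field. Together with \cite{D1,BuT} and the Artin--Schreier theorem, it shows that $\rmax{\K}(3,5)=10$ for every field $\K$ of characteristic zero with $[\overline\K:\K]<\infty$.
\end{rem}

\end{document}
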